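\documentclass[10pt, a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper, left=3.5cm, right=3.5cm, top=3.5cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm1}{Theorem}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\eps}{\varepsilon}
\newcommand{\del}{\partial}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
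\newcommand{\Imag}{\operatorname{Im}}
\newcommand{\smax}{s_{\rm max}}
\newcommand{\qand}{\quad\text{and}\quad}
\newcommand{\qfor}{\quad\text{for}\quad}
\newcommand{\qforall}{\quad\text{for all}\quad}

\title{An energy estimate for $K$-finite vectors and polynomial growth at the boundary of the crown}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Simon showed that holomorphically extended orbit maps of $K$-finite vectors, as well as the complexified Iwasawa components, grow at most polynomially at the boundary of the complex crown. We give short, independent proofs of both theorems. For orbit maps, one inequality, obtained by integration by parts, yields the extension together with its growth. It applies to all Hilbert globalizations of Harish-Chandra modules, also when the center of the group is infinite. For the Iwasawa components, we use Gaussian elimination and a minimum modulus estimate in one complex variable.
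\end{abstract}

\tableofcontents

\section*{Introduction}
Consider a connected semisimple Lie group $G=K\exp(\p)$, whose center may be infinite, and a \textit{Hilbert representation} $(\pi,\cH)$, i.e.\ a strongly continuous representation of $G$ by bounded operators on a Hilbert space. We write $\cH^\infty$ for the Fr\'echet space of smooth vectors and $\cH^{-\infty}$ for its antidual. Let $x\in\p$ and $v\in\cH$. If $s\mapsto\pi(\exp(sx))v$ extends continuously to the strip $0\leq\Imag z\leq1$ and holomorphically to its interior, then $e^{i\del\pi(x)}v$ denotes the value of the extension at $z=i$. For linear groups and irreducible $\pi$, Kr\"otz and Stanton \cite[Thm.~3.1]{KS04} proved that this vector exists whenever $v$ is $K$-finite and $x$ belongs to
$$\Omega_\p:=\{x\in\p\;|\;\eps(x)>0\},\qquad \eps(x):=\frac{\pi}{2}-r_{\rm spec}(\ad x).$$
Here $r_{\rm spec}$ is the spectral radius. The set $\Omega_\p$ parametrizes the complex crown of $G/K$, which goes back to \cite{AG90}.

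The behaviour of $\|e^{i\del\pi(x)}v\|$ as $\eps(x)\to0$ was studied by Kr\"otz and Opdam \cite{KO08}, who found sharp rates for $K$-fixed vectors in irreducible unitary representations. Simon \cite[Thm.~1]{Si24} obtained a polynomial bound for all $K$-finite vectors, and deduced that boundary values exist in $\cH^{-\infty}$. This is used in the construction of nets of real subspaces (cf.\ \cite[Thm.~4.29]{Ne25}). His theorem covers Hilbert globalizations of Harish-Chandra modules if $Z(G)$ is finite, and principal series and irreducible unitary representations otherwise.

We prove the following version, which contains all these cases (cf.\ Remark~\ref{remCases}). Let $C_\g$ be the Casimir element. We call a vector \textit{$(C_\g,\fk)$-finite} if it lies in a finite-dimensional subspace of $\cH^\infty$ which is invariant under $C_\g$ and under the Lie algebra $\fk$ of $K$.

\begin{thm1}\label{thm1}
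Let $G$ be a connected semisimple Lie group and let $v$ be a $(C_\g,\fk)$-finite vector in a Hilbert representation $(\pi,\cH)$ of $G$. Then $e^{i\del\pi(x)}v$ exists for every $x\in\Omega_\p$, and there are $C,N>0$ with
$$\|e^{i\del\pi(x)}v\|\leq C\,\eps(x)^{-N},\qforall x\in\Omega_\p.$$
If, as in {\rm\cite{Si24}}, the restriction $\pi|_K$ is unitary, then $e^{it\del\pi(x_0)}v$ has a weak-$\ast$ limit in $\cH^{-\infty}$ as $t\nearrow1$, for every $x_0\in\del\Omega_\p$.
\end{thm1}

The proof in \cite{Si24} first constructs the extension by the method of Kr\"otz and Schlichtkrull \cite{KSch09}, which rests on theorems of Zerner and Bochner. It then passes to the principal series by Casselman's Subrepresentation Theorem and Casselman--Wallach theory, and finally estimates the complexified Iwasawa components and their derivatives.

Our proof needs none of these steps. To see the idea, let $\pi$ be irreducible and unitary, let $v$ be $K$-fixed and put $u=e^{i\del\pi(x)}v$. The Casimir equation bounds all first derivatives of $u$ by $\|u\|$ and the derivatives along $\fk$. Moreover, $u$ is annihilated by $e^{i\ad x}\fk$, which consists of the elements $Y+iZ$ with $Y\in\fk$ and $Z=\tan(\ad x)Y$. The mixed term in $\|d\pi(Y+iZ)u\|^2=0$ is a commutator, hence only of first order. This shows that the first derivatives of $u$ are $O(\eps(x)^{-1}\|u\|)$. Repeating the estimate, one finds that the Taylor series at $u$ covers a fixed fraction of the remaining distance to $\del\Omega_\p$ while the norm at most doubles. This gives both the extension and the polynomial bound. For non-unitary $\pi$, the same computation works after a change of scalar product.

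Several ingredients have precedents. It was observed in \cite{KSch09} that the Casimir equation alone forces the extension, and that the relevant property of $\Omega_\p$ is the invertibility of $\cos(\ad x)$. Expanding $\|d\pi(Y+iZ)u\|^2$ is the usual device in $L^2$-estimates for complex vector fields. The passage to higher derivatives follows Nelson's method of analytic domination \cite{Nel59}. The change of scalar product is a Lie group version of Haase's theorem on one-parameter groups \cite{Ha04}. Our contribution is the estimate in Proposition~\ref{propEnergy}, with its explicit dependence on $\eps(x)$, and its use to continue the orbit map.

We turn to the Iwasawa components. Let $G=KAN$ be an Iwasawa decomposition and let $G_\R$ be the image of $G$ in its universal complexification $G_\C$. It is known that
\begin{equation}\label{EqIncl}
G_\R\exp(i\Omega_\p)K_\C\subseteq N_\C A_\C K_\C
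\end{equation}
(see \cite[Cor.~3.3]{KSch09} and the earlier references given there). Hence $g=\exp(-ix)k$, for $x\in\Omega_\p$ and $k\in K$, can be factored as $g=\kappa(g)\alpha(g)\eta(g)\in K_\C A_\C N_\C$. The size of the factors is measured by the maximal scale function (cf.\ \cite{BK14})
$$\smax(u\exp(iX)):=e^{r_{\rm spec}(\ad(iX))},\qfor u\in U,\quad X\in\fk+i\p,$$
where $U\subseteq G_\C$ is the integral subgroup with Lie algebra $\fk+i\p$. The next statement is \cite[Thm.~2]{Si24}, from which the other estimates of that paper are derived, now with an explicit exponent.

\begin{thm1}\label{thm2}
Let $G$ be a connected semisimple Lie group and $N:=41\dim G$. There is $C>0$ such that, for all $x\in\Omega_\p$, $k\in K$ and $g=\exp(-ix)k$,
$$\max\big\{\smax(\kappa(g)),\;\smax(\alpha(g)),\;\smax(\eta(g))\big\}\leq C\,\eps(x)^{-N}.$$
\end{thm1}

The proof in Section~\ref{secIwasawa} can be read on its own. The only fact about the crown which it uses is (\ref{EqIncl}), and this is already needed to state the theorem. We make no attempt to optimize the exponent in either theorem.

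Finally, the regular representation on a weighted $L^2$-space gives \cite[Thm.~3]{Si24}, again for arbitrary center.

\begin{thm1}\label{thm3}
Let $f\in C^\infty(G)$ be right $K$-finite and $C_\g$-finite, and suppose that $|f(g)|$ is bounded by a multiple of a power of $\|\Ad(g)\|$. For $x_0\in\del\Omega_\p$, the function $s\mapsto f(\exp(sx_0))$ extends holomorphically to $|\Imag z|<1$, and there are $C,N>0$ such that these extensions satisfy
$$|f(\exp(ix))|\leq C\,\eps(x)^{-N},\qforall x\in\Omega_\p.$$
\end{thm1}

\section*{Notation}
\begin{itemize}
\item $\g=\fk\oplus\p$ is the Lie algebra of $G$, with Cartan involution $\theta$ and Killing form $B$. We put $d:=\dim\g$ and $m:=\dim\fk$. We assume $\p\neq\{0\}$, since otherwise there is nothing to prove.
\item Scalar products are linear in the second argument. On $\g_\C$ we use the hermitian extension of $-B(X,\theta Y)$. Its norm $|W|$ is the Hilbert--Schmidt norm of $\ad W$, so $\|\ad W\|\leq|W|$.
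\item For $x\in\p$, the operator $\ad x$ is symmetric and interchanges $\fk$ and $\p$. Every $x\in\Omega_\p$ has the form $tx_0$ with $x_0\in\del\Omega_\p$ and $0\leq t<1$. Then $\eps(x)=\frac\pi2(1-t)$ and $|x_0|\leq\frac\pi2\sqrt d$.
\item $X_1,\dots,X_m$ and $X_{m+1},\dots,X_d$ are orthonormal bases of $\fk$ and $\p$. We put $C_\fk:=\sum_{j\leq m}X_j^2$, so that $C_\g=\sum_{j>m}X_j^2-C_\fk$.
\item We abbreviate $Du:=d\pi(D)u$, for $D\in\cU(\g_\C)$ and $u\in\cH^\infty$. With $X_J:=X_{j_1}\cdots X_{j_n}$, the topology of $\cH^\infty$ is given by the seminorms
$$\|u\|_n:=\Big(\sum_{J\in\{1,\dots,d\}^n}\|X_Ju\|^2\Big)^{1/2},\qquad \|u\|_0=\|u\|.$$
By Cauchy--Schwarz, $\|Wu\|_n\leq|W|\,\|u\|_{n+1}$ for $W\in\g_\C$.
\item $\cS:=\{z\in\C\;|\;|\Imag z|<1\}$.
\end{itemize}

\section{Orbit maps in Hilbert representations}\label{secOrbit}
This section contains the proof of the extension and of the bound in Theorem~\ref{thm1}. Subsection~\ref{subsEnergy} establishes an inequality for arbitrary smooth vectors, and Subsection~\ref{subsExt} iterates it.

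\subsection{An energy estimate}\label{subsEnergy}
Let $\ell(g)$ be the distance from $e$ to $g$ in the left invariant Riemannian metric defined by $|\cdot|$. Then $\ell$ is subadditive, $\ell(g^{-1})=\ell(g)$ and $\ell(\exp X)\leq|X|$. The set $Q:=\{\ell\leq1\}$ is a compact neighbourhood of $e$, and $\{\ell\leq n\}=Q^n$. Since finitely many left translates of $Q$ cover $Q^2$, the Haar measure of $Q^n$ grows at most exponentially. Thus $e^{-b\ell}$ is integrable for large $b$.

The first lemma allows us to integrate by parts. For unitary $\pi$, it holds with the given scalar product and $b=0$.

\begin{lem}\label{lemRenorm}
Every Hilbert representation $(\pi,\cH)$ has an equivalent scalar product such that, for some $b\geq0$,
\begin{equation}\label{EqSkew}
|\langle Xu,w\rangle+\langle u,Xw\rangle|\leq b\,|X|\,\|u\|\,\|w\|,\qforall X\in\g,\quad u,w\in\cH^\infty.
\end{equation}
\end{lem}
\begin{proof}
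By uniform boundedness, $M:=\sup_{g\in Q}\|\pi(g)\|$ is finite, and $\|\pi(g)^{\pm1}\|\leq M^{1+\ell(g)}$ for all $g\in G$. For large $b$, the formula
$$\langle u,w\rangle_b:=\int_G\langle\pi(g)u,\pi(g)w\rangle\,e^{-b\ell(g)}\,dg$$
therefore defines an equivalent scalar product. As $G$ is unimodular and $\ell(gh^{-1})\geq\ell(g)-\ell(h)$, we have
$$\langle\pi(h)u,\pi(h)u\rangle_b\leq e^{b\ell(h)}\langle u,u\rangle_b.$$
Take $h=\exp(\pm tX)$, use $\ell(h)\leq t|X|$ and differentiate at $t=0^+$. This gives (\ref{EqSkew}) for the new scalar product and $w=u$. The form $\langle Xu,w\rangle_b+\langle u,Xw\rangle_b$ is hermitian, so the general case follows by polarization.
\end{proof}

For the rest of this section we use a scalar product satisfying (\ref{EqSkew}).

\begin{prop}\label{propEnergy}
There is $c>0$, depending only on $b$ and $d$, such that, for all $x\in\Omega_\p$ and $u\in\cH^\infty$,
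$$\|u\|_1^2\leq\frac{c}{\eps(x)^2}\Big(\|u\|^2+\|C_\g u\|^2+\sum_{j=1}^m\|(e^{i\ad x}X_j)u\|^2\Big).$$
\end{prop}
\begin{proof}
Write $S$ for the sum over $j$, and put $\delta:=\cos(r_{\rm spec}(\ad x))=\sin\eps(x)$. By (\ref{EqSkew}), the numbers $\langle u,X_j^2u\rangle$ and $-\|X_ju\|^2$ differ by at most $b\|u\|\|u\|_1$. Expanding $\langle u,C_\g u\rangle$ thus gives
\begin{equation}\label{EqCas}
\|u\|_1^2\leq2\sum_{j=1}^m\|X_ju\|^2+\|u\|\|C_\g u\|+bd\,\|u\|\|u\|_1.
\end{equation}

Let $Y\in\fk$ be a unit vector. The symmetric operator $\cos(\ad x)$ preserves $\fk$, and its eigenvalues are at least $\delta>0$. Hence
$$Y':=\cos(\ad x)^{-1}Y\in\fk\qand Z:=\sin(\ad x)Y'\in\p$$
satisfy $|Z|\leq|Y'|\leq\delta^{-1}$ and $e^{i\ad x}Y'=Y+iZ$. Writing $Y'$ in the basis $X_1,\dots,X_m$, we obtain
$$\delta^{-2}S\geq\|(Y+iZ)u\|^2=\|Yu\|^2+\|Zu\|^2+i\big(\langle Yu,Zu\rangle-\langle Zu,Yu\rangle\big).$$
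Two applications of (\ref{EqSkew}) bound the mixed term:
$$|\langle Yu,Zu\rangle-\langle Zu,Yu\rangle|\leq|\langle u,[Y,Z]u\rangle|+2b|Z|\,\|u\|\|u\|_1\leq\frac{2b+1}{\delta}\|u\|\|u\|_1.$$
Consequently $\|Yu\|^2\leq\delta^{-2}S+(2b+1)\delta^{-1}\|u\|\|u\|_1$. Inserting this into (\ref{EqCas}), for $Y=X_1,\dots,X_m$, yields
$$\|u\|_1^2\leq2d\,\delta^{-2}S+\|u\|\|C_\g u\|+c_1\delta^{-1}\|u\|\|u\|_1,\qfor c_1:=d(5b+2).$$
The last term is at most $\frac12\|u\|_1^2+\frac12c_1^2\delta^{-2}\|u\|^2$. Move $\frac12\|u\|_1^2$ to the left and use $\frac2\pi\eps(x)\leq\delta\leq1$.
\end{proof}

\subsection{Extension and growth of orbit maps}\label{subsExt}
\begin{defin}
Fix bounded operators $T_0,\dots,T_m$ on $\cH$ which commute with $\pi(G)$. For $x\in\Omega_\p$, let
$$\cE_x:=\{u\in\cH^\infty\;|\;C_\g u=T_0u\ \text{ and }\ (e^{i\ad x}X_j)u=T_ju\ \text{ for }1\leq j\leq m\}.$$
\end{defin}

\begin{lem}\label{lemHigher}
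There is $\Lambda\geq1$ such that
$$\|u\|_n\leq n!\,\Big(\frac{\Lambda}{\eps(x)}\Big)^n\|u\|,\qforall x\in\Omega_\p,\quad u\in\cE_x,\quad n\in\N_0.$$
\end{lem}
\begin{proof}
Let $J\in\{1,\dots,d\}^n$, let $j\leq m$ and put $W:=e^{i\ad x}X_j$. Then $|W|=1$, since $e^{i\ad x}$ is unitary. We have $C_\g X_Ju=T_0X_Ju$ and
$$WX_Ju=T_jX_Ju+\sum_{l=1}^nX_{j_1}\cdots[W,X_{j_l}]\cdots X_{j_n}u.$$
Regard $(X_Ju)_J$ as a vector of norm $\|u\|_n$ in $(\C^d)^{\otimes n}\otimes\cH$. The $l$-th summand arises from it by applying the transposed matrix of $\ad W$, of norm at most $1$, to the $l$-th tensor factor. Hence $\sum_J\|WX_Ju\|^2\leq(\|T_j\|+n)^2\|u\|_n^2$. Applying Proposition~\ref{propEnergy} to each $X_Ju$ and summing over $J$, we get
$$\|u\|_{n+1}^2\leq\frac{c}{\eps(x)^2}\Big(1+\|T_0\|^2+\sum_{j=1}^m(\|T_j\|+n)^2\Big)\|u\|_n^2\leq\frac{\Lambda^2(n+1)^2}{\eps(x)^2}\|u\|_n^2,$$
with $\Lambda\geq1$ independent of $n$, $x$ and $u$. Now use induction on $n$.
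\end{proof}

\begin{lem}\label{lemStep}
Put $q:=(2\Lambda\sqrt d)^{-1}$. Let $x_0\in\del\Omega_\p$, $0\leq t<1$ and $u\in\cE_{tx_0}$. There is a holomorphic map $\Phi_u:\{|\Imag z|<2q(1-t)\}\to\cH^\infty$ such that
\begin{itemize}
\item[{\rm(i)}] $\Phi_u(0)=u$ and $\Phi_u(z+s)=\pi(\exp(sx_0))\Phi_u(z)$, for $s\in\R$,
\item[{\rm(ii)}] $\Phi_u(iy)\in\cE_{(t+y)x_0}$ and $\|\Phi_u(iy)\|\leq2\|u\|$, for $0\leq y\leq q(1-t)$.
\end{itemize}
\end{lem}
\begin{proof}
We have $\|x_0^nu\|_l\leq|x_0|^n\|u\|_{n+l}$ and $\Lambda|x_0|/\eps(tx_0)\leq(2q(1-t))^{-1}$. By Lemma~\ref{lemHigher}, the series
$$\Phi_u(z):=\sum_{n=0}^\infty\frac{z^n}{n!}\,x_0^nu$$
converges absolutely in every seminorm $\|\cdot\|_l$ on the disc $|z|<2q(1-t)$. For $|z|\leq q(1-t)$, it satisfies $\|\Phi_u(z)\|\leq\sum_n2^{-n}\|u\|=2\|u\|$.

Since $\Phi_u'=x_0\Phi_u$, the derivative of $s\mapsto\pi(\exp(-sx_0))\Phi_u(s+iy)$ vanishes. Thus $\Phi_u(s+iy)=\pi(\exp(sx_0))\Phi_u(iy)$ on the disc. This formula extends $\Phi_u$ holomorphically to the strip, and (i) holds.

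For $W\in\g_\C$, one has $x_0^nW=\sum_l\binom nl\big((\ad x_0)^lW\big)x_0^{n-l}$ in $\cU(\g_\C)$. Multiplying two absolutely convergent series therefore gives
$$(e^{iy\ad x_0}W)\,\Phi_u(iy)=\sum_{n=0}^\infty\frac{(iy)^n}{n!}\,x_0^nWu.$$
For $W=e^{it\ad x_0}X_j$ with $j\leq m$, we have $Wu=T_ju$, so the right hand side equals $T_j\Phi_u(iy)$. As $C_\g$ is central, also $C_\g\Phi_u(iy)=T_0\Phi_u(iy)$. This proves (ii).
\end{proof}

\begin{thm}\label{thmOrbit}
Let $v$ be a $(C_\g,\fk)$-finite vector in a Hilbert representation $(\pi,\cH)$. For every $x_0\in\del\Omega_\p$, the map $s\mapsto\pi(\exp(sx_0))v$ extends to a holomorphic map $F:\cS\to\cH^\infty$. There are constants $N,C_n>0$, independent of $x_0$, such that $F(it)=e^{it\del\pi(x_0)}v$ satisfies
$$\|F(it)\|_n\leq C_n(1-t)^{-N-n},\qforall 0\leq t<1,\quad n\in\N_0.$$
\end{thm}
\begin{proof}
Let $v_1=v,v_2,\dots,v_r$ span a subspace of $\cH^\infty$ which is invariant under $C_\g$ and $\fk$. On the vector $(v_1,\dots,v_r)\in\cH^r$, the elements $C_\g,X_1,\dots,X_m$ act as certain complex $r\times r$-matrices $T_0,\dots,T_m$. Such matrices are bounded operators on $\cH^r$ commuting with $G$. Replacing $\cH$ by $\cH^r$, we may thus assume $v\in\cE_0$.

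Put $t_l:=1-(1-q)^l$, so that $t_{l+1}-t_l=q(1-t_l)$ and $t_l\nearrow1$. By Lemma~\ref{lemStep}, the recursion
$$u_0:=v,\qquad u_{l+1}:=\Phi_{u_l}(i(t_{l+1}-t_l))$$
defines vectors $u_l\in\cE_{t_lx_0}$ with $\|u_l\|\leq2^l\|v\|$. Set
$$F(z):=\Phi_{u_l}(z-it_l),\qfor t_l\leq\Imag z\leq t_{l+1}.$$
Each piece is holomorphic on a larger open strip. By Lemma~\ref{lemStep}(i), consecutive pieces agree on their common boundary line, hence near it. So $F$ continues the orbit map holomorphically to $0\leq\Imag z<1$. The same construction for $-x_0$ covers the lower half of $\cS$.

Define $N>0$ by $(1-q)^N=\frac12$. For $t_l\leq t\leq t_{l+1}$, we have $F(it)\in\cE_{tx_0}$ and
$$\|F(it)\|\leq2^{l+1}\|v\|=2(1-t_l)^{-N}\|v\|\leq2(1-t)^{-N}\|v\|.$$
This is the case $n=0$, and Lemma~\ref{lemHigher} gives the others.
\end{proof}

Since $\eps(tx_0)=\frac\pi2(1-t)$, this proves the existence statement and the bound in Theorem~\ref{thm1}. The boundary values are treated in Subsection~\ref{subsLimit}.

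\begin{rem}\label{remCases}
Suppose that the $K$-isotypic components of $\cH$ are finite-dimensional and consist of smooth vectors. Each of them is then invariant under $\fk$ and $C_\g$, so every $K$-finite vector is $(C_\g,\fk)$-finite. Hilbert globalizations of Harish-Chandra modules have this property by definition. Principal series representations have it by Frobenius reciprocity, because their $K$-finite vectors are smooth sections over a compact flag manifold. Irreducible unitary representations of any connected semisimple Lie group have it by Harish-Chandra's admissibility theorem \cite{HC53}.
\end{rem}

\section{Growth of the Iwasawa components}\label{secIwasawa}
We now prove Theorem~\ref{thm2}. As in \cite{KSch09,Si24}, we recover the components of $g$ from $\theta(g)^{-1}g$. In the adjoint representation this is Gaussian elimination, so it suffices to bound finitely many minors from below.

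\subsection{Reduction to principal minors}
Choose an orthonormal basis of $\g$ consisting of joint eigenvectors of $\ad\fa$, ordered by decreasing eigenvalue of an element of the positive Weyl chamber. In this basis, $\ad\fk$ is skew-symmetric, $\ad\p$ is symmetric, $\ad\fa$ is diagonal and $\ad\n$ is strictly upper triangular. Hence $\Ad(K_\C)$ is complex orthogonal, $\Ad(A_\C)$ is diagonal, $\Ad(N_\C)$ is unipotent upper triangular and $\Ad(U)$ is unitary.

For $X\in\fk+i\p$, the matrix $\ad(iX)$ is hermitian. Its spectrum is symmetric about $0$, because it is skew with respect to $B$. Therefore
$$\smax(g)=\|\Ad(g)\|,\qforall g\in G_\C.$$

\begin{defin}
For $g\in G_\C$ and $1\leq j\leq d$, let $\Delta_j(g)$ be the determinant of the upper left $j\times j$-block of $\Ad(g)^\top\Ad(g)$. We put $\Delta_0:=1$.
\end{defin}

\begin{lem}\label{lemMinors}
Let $g=\kappa\alpha\eta$ with $\kappa\in K_\C$, $\alpha\in A_\C$ and $\eta\in N_\C$. Then $\mu:=\min_j|\Delta_j(g)|$ is positive. If $g\in U$, then $\smax(\kappa)$, $\smax(\alpha)$ and $\smax(\eta)$ are at most $d\,\mu^{-3/2}$.
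\end{lem}
\begin{proof}
Write $a:=\Ad(\alpha)=\operatorname{diag}(a_1,\dots,a_d)$ and $n:=\Ad(\eta)=(n_{jl})$. Then
$$P:=\Ad(g)^\top\Ad(g)=n^\top a^2n.$$
As $n^\top a^2$ is lower triangular, the minor of $P$ with rows $1,\dots,j$ and columns $1,\dots,j-1,l$ equals $(a_1\cdots a_j)^2n_{jl}$, for $l\geq j$. In particular, $\Delta_j(g)=(a_1\cdots a_j)^2\neq0$.

If $g\in U$, then $P$ is unitary, so all its minors have modulus at most $1$. Thus $\mu\leq1$,
$$|a_j|^2=\frac{|\Delta_j(g)|}{|\Delta_{j-1}(g)|}\leq\mu^{-1}\qand|n_{jl}|\leq\mu^{-1}.$$
This gives $\|a\|\leq\mu^{-1/2}$ and $\|n\|\leq d\mu^{-1}$. Finally, $\Ad(\kappa)^\top=\Ad(\kappa)^{-1}=an\Ad(g)^{-1}$ shows that $\|\Ad(\kappa)\|\leq\|a\|\|n\|$.
\end{proof}

The lemma holds for every factorization of $g$. Hence neither the choice of branches of $\kappa$ and $\alpha$ nor their lifts to covering groups play a role.

\subsection{A lower bound for the minors}
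The following lemma is an instance of the classical minimum modulus argument (cf.\ \cite[Lecture~11]{Le96}).

\begin{lem}\label{lemMinMod}
Let $f$ be an entire function with $f(0)=1$ and $|f(z)|\leq M$ for $|z|\leq6$. If $f$ has no zeros in the open unit disc, then
$$|f(z)|\geq M^{-2}(1-|z|)^{\log_2M},\qfor|z|<1.$$
\end{lem}
\begin{proof}
Write $f(z)=h(z)\prod_{l=1}^n(1-z/z_l)$, where $z_1,\dots,z_n$ are the zeros of $f$ in $|z|\leq2$, listed with multiplicity. On $|z|=6$, each linear factor has modulus at least $2$. The maximum principle gives $|h|\leq2^{-n}M$ on $|z|\leq6$, and $h(0)=1$ implies $n\leq\log_2M$.

The function $\log(M/|h|)$ is non-negative and harmonic on $|z|<2$, with value $\log M$ at $0$. By Harnack's inequality, it is at most $3\log M$ on $|z|\leq1$, so $|h|\geq M^{-2}$ there. It remains to note that $|z_l|\geq1$ implies $|1-z/z_l|\geq1-|z|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
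Let $x_0\in\del\Omega_\p$, $k\in K$ and $1\leq j\leq d$. The entire function $f(z):=\Delta_j(\exp(-zx_0)k)$ is a principal minor of
$$\Ad(k)^{-1}e^{-2z\ad x_0}\Ad(k),$$
a matrix of norm at most $e^{\pi|z|}$. Hence $f(0)=1$, and $|f|\leq M:=e^{6\pi d}$ on $|z|\leq6$. For $z=s+it\in\cS$, the inverse of $\exp(-zx_0)k$ is $k^{-1}\exp(sx_0)\exp(itx_0)$, which lies in $N_\C A_\C K_\C$ by (\ref{EqIncl}). So $f(z)\neq0$ by Lemma~\ref{lemMinors}, and Lemma~\ref{lemMinMod} yields
$$|\Delta_j(\exp(-itx_0)k)|\geq M^{-2}(1-t)^{\log_2M},\qfor0\leq t<1.$$
Since $\exp(-itx_0)k\in U$, Lemma~\ref{lemMinors} bounds $\smax$ of all three components by
$$d\,M^3(1-t)^{-\frac32\log_2M}.$$
This bound depends neither on $x_0$ nor on $k$, and $\frac32\log_2M=9\pi d/\log2<41d$.
\end{proof}

\begin{rem}
In \cite[\S2.3]{Si24}, uniformity in $(x_0,k)$ is inferred from compactness and a bound on the order of vanishing at $t=1$. These properties alone do not suffice. The polynomials $f_y(t)=(1-t-y)^2+e^{-1/y}$, with $f_0(t)=(1-t)^2$, depend continuously on $y\in[0,\frac12]$, are positive for $t<1$ and vanish to order at most two at $t=1$. Nevertheless, $f_{1-t}(t)=e^{-1/(1-t)}$. The absence of \emph{complex} zeros in the unit disc is what excludes this behaviour in Lemma~\ref{lemMinMod}.
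\end{rem}

\section{Consequences of the growth of orbit maps}
It remains to deduce Theorem~\ref{thm3} and the last assertion of Theorem~\ref{thm1} from Theorem~\ref{thmOrbit}. We write $L$ and $R$ for the left and right regular actions on functions on $G$. We use two standard forms of local regularity for an elliptic operator $P$ of order $n$ with smooth coefficients on $G$ (cf.\ \cite[Ch.~6]{Fo95}):
\begin{itemize}
\item[(E1)] If $h$ is a distribution with $Ph\in L^2_{\rm loc}$, then $h$ lies in the Sobolev space $H^n_{\rm loc}$.
\item[(E2)] For $D\in\cU(\g)$, there is $C_D>0$ such that $|R_Dh(e)|\leq C_D\sup_Q|h|$ for all smooth solutions of $Ph=0$.
\end{itemize}

\subsection{Functions of moderate growth}
\begin{proof}[Proof of Theorem~\ref{thm3}]
The growth assumption implies $|f|\leq Ce^{a\ell}$ for some $a,C>0$. The function $f$ lies in a finite-dimensional space which is invariant under $R_{C_\g}$ and $R_Y$, $Y\in\fk$. It is therefore annihilated by a non-constant polynomial in the left invariant elliptic operator $R_{C_\g+2C_\fk}=\sum_jR_{X_j}^2$. Applying (E2) to the left translates of $f$, we obtain
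$$|R_Df|\leq C_D'\,e^{a\ell},\qforall D\in\cU(\g).$$

Right translation is a Hilbert representation on $\cH:=L^2(G,e^{-b\ell(g)}dg)$. For large $b$, these bounds and dominated convergence show that $f\in\cH^\infty$, and $f$ is $(C_\g,\fk)$-finite. By Sobolev's lemma, the elements of $\cH^\infty$ are smooth functions, and $|h(e)|\leq C'\sum_{n\leq d}\|h\|_n$ for $h\in\cH^\infty$. Let $F$ be the map of Theorem~\ref{thmOrbit} for $v=f$. Then $z\mapsto F(z)(e)$ is holomorphic on $\cS$ and extends $s\mapsto f(\exp(sx_0))$. At $z=it$ it is $O((1-t)^{-N-d})$, uniformly in $x_0$.
\end{proof}

\subsection{Distributional boundary values}\label{subsLimit}
Let $v$ be a $(C_\g,\fk)$-finite vector in a Hilbert representation $(\pi,\cH)$, and let $\cH_v$ be the closed span of $\pi(G)v$. Using the original scalar product, we put $\pi^{w,u}(g):=\langle w,\pi(g)u\rangle$.

The next lemma is obvious for unitary $\pi$. It is a variant of the known fact that $K$-smooth vectors are $G$-smooth in representations of finite length (cf.\ \cite{BK14}, \cite[App.~A]{Wa20}).

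\begin{lem}\label{lemSmooth}
If $\pi|_K$ is unitary, $w\in\cH^\infty$ and $u\in\cH_v$, then $\pi^{w,u}$ is smooth.
\end{lem}
\begin{proof}
Choose a monic polynomial $p$ of degree $r\geq1$ with $p(C_\g)v=0$. The operator $L_{p(C_\g)}=R_{p(C_\g)}$ annihilates $\pi^{w,u}$ if $u$ lies in the span of $\pi(G)v$. By locally uniform approximation, it does so in the sense of distributions for all $u\in\cH_v$. As $\pi|_K$ is unitary, $L_Y\pi^{w,u}=\pi^{Yw,u}$ for $Y\in\fk$. Hence $L_{D_n}\pi^{w,u}$ is a continuous function, for
$$D_n:=p(C_\g)^{2n}+C_\fk^{2nr},\qquad n\in\N.$$
The principal symbol $(|\xi_\p|^2-|\xi_\fk|^2)^{2nr}+|\xi_\fk|^{4nr}$ of $L_{D_n}$ vanishes only at $\xi=0$. By (E1), $\pi^{w,u}\in H^{4nr}_{\rm loc}$ for every $n$, so this function is smooth.
\end{proof}

We conclude with the usual argument for holomorphic functions of slow growth (cf.\ \cite[\S7.2]{BER99}, \cite[\S4.1]{Si24}).

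\begin{thm}\label{thmLimit}
If $\pi|_K$ is unitary and $x_0\in\del\Omega_\p$, then $e^{it\del\pi(x_0)}v$ converges in the weak-$\ast$ topology of $\cH^{-\infty}$ as $t\nearrow1$.
\end{thm}
\begin{proof}
Let $F$ and $N$ be as in Theorem~\ref{thmOrbit}. By the identity theorem, $F$ takes values in $\cH_v$. Fix $w\in\cH^\infty$ and an integer $n\geq N$. By Lemma~\ref{lemSmooth} and the closed graph theorem, $u\mapsto\pi^{w,u}$ is a continuous map $\cH_v\to C^\infty(G)$. The holomorphic function $\varphi(z):=\langle w,F(z)\rangle$ satisfies $\varphi(s+it)=\pi^{w,F(it)}(\exp(sx_0))$. Differentiating in $s$, we find
$$|\varphi^{(n+1)}(it)|\leq C\|F(it)\|\leq C'(1-t)^{-N},\qfor0\leq t<1.$$
Thus the integrand in Taylor's formula
$$\varphi(it)=\sum_{l=0}^n\frac{(it)^l}{l!}\varphi^{(l)}(0)+\frac{i^{n+1}}{n!}\int_0^t(t-y)^n\varphi^{(n+1)}(iy)\,dy$$
is bounded by $C'$, and $\lim_{t\nearrow1}\varphi(it)$ exists by dominated convergence. By the Banach--Steinhaus theorem on $\cH^\infty$, the limit is a continuous antilinear functional of $w$.
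\end{proof}

This completes the proof of Theorem~\ref{thm1}.

\begin{rem}
For non-unitary $\pi$, one may prefer to define distribution vectors by testing against the smooth vectors $w$ of the dual representation $g\mapsto\pi(g^{-1})^\ast$. For such $w$, the functions $\pi^{w,u}$ are smooth by definition. The proof of Theorem~\ref{thmLimit} then applies without Lemma~\ref{lemSmooth} and without any assumption on $\pi|_K$.
\end{rem}

\end{document}
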